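\documentclass[a4paper,10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\Sim}{\mathrm{Sim}}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{L$^2$-invisibility and germs of local similarities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Sauer and Thumann that the local similarity group of a
dually contracting similarity structure is $l^2$-invisible. The proof treats all degrees at once and needs
no spectral sequence, no K\"unneth theorem and no module theory of von Neumann algebras. Its only analytic
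ingredient is a norm estimate on the $3$-regular tree.
\end{abstract}
\maketitle

\section{Introduction}\label{sec: intro}

The \emph{zero-in-the-spectrum conjecture} predicts that, on the universal covering of a closed aspherical
Riemannian manifold, the Laplacian on square integrable forms fails to be invertible in some
degree~\cite{lott}. It can be phrased in terms of the group von Neumann algebra $\calN(\Gamma)$. A group
$\Gamma$ is \emph{$l^2$-invisible} if
\[H_p\bigl(\Gamma,\calN(\Gamma)\bigr)=0\quad\text{for all }p\ge 0,\]
and the conjecture says that the fundamental group of such a manifold never has this property. L\"uck asked
whether it can occur for groups with good finiteness properties~\cite[Remark~12.4]{lueck}. Sauer and
Thumann~\cite{sauer-thumann} found examples of type $F_\infty$, among them Thompson's group~$V$, by proving
the following theorem. Its terms are defined in Sections~\ref{sec: groups} and~\ref{sec: contraction}.

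\begin{theorem}[Sauer--Thumann]\label{thm: main}
If $\Sim$ is a dually contracting similarity structure on a compact ultrametric space $X$, then
$\Gamma=\Gamma(\Sim)$ is $l^2$-invisible.
\end{theorem}

The purpose of this note is to give a simpler proof. The idea is to consider the group of all elements that
are the identity near a finite set containing the fixed point $x$ of a contraction. A cycle of this group
involves only finitely many elements, so it leaves a neighbourhood of $x$ untouched. In that neighbourhood
we place three involutions $s_1,s_2,s_3$ for which $3-s_1-s_2-s_3$ is invertible in $\calN(\Gamma)$, and this
forces the cycle to be a boundary. Up to conjugacy, these groups are the stabilizers of tuples of germs
at~$x$, so the vanishing passes to $\Gamma$ by Shapiro's lemma.

The argument works for coefficients in any module over the reduced $C^*$-algebra $C^*_r(\Gamma)$. In
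particular, it gives $H_\ast(\Gamma,l^2(\Gamma))=0$ without a finiteness assumption. With another choice of
coefficients it also recovers the second result of~\cite{sauer-thumann}, in the following form.

\begin{theorem}[Sauer--Thumann]\label{thm: byproduct}
If $\Sim$ is dually contracting and $\Gamma=\Gamma(\Sim)$ is of type $FP_\infty$, then
$H^p(\Gamma,\bbZ[\Gamma])=0$ for all $p\ge 0$.
\end{theorem}

In~\cite{sauer-thumann} this is stated for structures that are rich in ball contractions and have finitely
many equivalence classes of balls. These are dually contracting, and their groups are of type $F_\infty$
by~\cite[Theorem~1.1]{farley-hughes}.

\vspace{1mm}
{\it Related work}: The proof in~\cite{sauer-thumann} constructs, for each $n$, a contractible complex of
partitions of $X$. The homology of its isotropy groups is shown to vanish below degree $n$ by means of
Kesten's amenability criterion, an $l^2$-K\"unneth theorem, a vanishing theorem for group extensions and the
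flatness of induction for group von Neumann algebras. The equivariant homology spectral sequence then
finishes the proof. Thumann~\cite{thumann} extended the result to a class of operad groups. Recently
Fournier-Facio, Wu and Zaremsky~\cite[Theorem~7.13]{fwz} proved a general dynamical criterion for
$l^2$-invisibility, again using the spectral sequence of an action on a simplicial complex. None of these
results enters our proof of Theorem~\ref{thm: main}. Remark~\ref{rem: rigid} shows that our argument also
yields their criterion for groups of homeomorphisms.

The individual tools below have precedents; our contribution is the way they are combined.
Lemma~\ref{lem: conjugates} is a homological version, for general coefficients, of a theorem of Bader, Furman
and Sauer~\cite[Theorem~1.3]{bfs}, who also argue by dimension shifting. Following a suggestion of Monod,
they apply it, together with the K\"unneth formula, to stabilizers of finite sets and obtain the vanishing of
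the $l^2$-Betti numbers of Thompson's groups $F$ and $T$. Actions on germs, called fat points, were used in
bounded cohomology by Monod and Nariman~\cite{monod-nariman} and, for Cantor sets, by
Andritsch~\cite{andritsch}. Lemma~\ref{lem: commuting} is a local form of the classical ``centre kills''
argument; see~\cite{kappos} for a use of central elements of the group ring in $l^p$-cohomology.
Lemma~\ref{lem: involutions} combines a variant of the ping-pong argument in~\cite{sauer-thumann} with the
standard norm estimate for regular trees, which goes back to Kesten~\cite{kesten-walks}.

\section{Local similarity groups}\label{sec: groups}

We recall the definitions, which are due to Hughes~\cite{hughes}. Let $(X,d)$ be a compact ultrametric
space. A \emph{ball} is a set $B(z,r)=\{y\in X\mid d(z,y)\le r\}$ with $r>0$. It is open and closed and has
diameter at most $r$. The space $X$ is itself a ball. A \emph{similarity} is a bijection that multiplies all
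distances by one positive constant, its \emph{ratio}.

\begin{definition}
A \emph{similarity structure} $\Sim$ on $X$ assigns to each pair of balls $A,B$ a finite, possibly empty set
$\Sim(A,B)$ of similarities $A\to B$. The collection of all these maps is required to contain the identity of
every ball and to be closed under inverses, compositions and restrictions to subballs.

The \emph{local similarity group} $\Gamma(\Sim)$ is the group of those homeomorphisms $g$ of $X$ for which
$X$ is covered by balls $B$ such that $g(B)$ is a ball and $g|_B\in\Sim(B,g(B))$.
\end{definition}

We let $\Gamma=\Gamma(\Sim)$ act on $l^2(\Gamma)$ by left translations. The closures of $\bbC[\Gamma]$ in the
operator norm and in the weak operator topology are $C^*_r(\Gamma)$ and $\calN(\Gamma)$, respectively. All
modules are left modules.

\section{Dual contractions}\label{sec: contraction}

Call a ball $B$ a \emph{copy of $X$} if $\Sim(X,B)\neq\emptyset$.

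\begin{definition}[\cite{sauer-thumann}]
The structure $\Sim$ is \emph{dually contracting} if $X$ contains two disjoint copies of $X$.
\end{definition}

From now on we assume this. We need two consequences.

\begin{lemma}\label{lem: point}
There is a point $x\in X$ such that every neighbourhood of $x$ contains infinitely many pairwise disjoint
copies of $X$.
\end{lemma}

\begin{proof}
Choose $\alpha,\beta$ in $\Sim$ with domain $X$ and disjoint images. The ball $\alpha(X)=B(z,r)$ is not all
of $X$, so $\diam\alpha(X)\le r<\diam X$. Hence $\alpha$ has ratio less than $1$. It therefore has a fixed
point $x$, and every neighbourhood of $x$ contains $\alpha^n(X)$ for all large $n$. The balls
$\alpha^n\beta(X)$ with $n\ge 0$ are copies of $X$. They are pairwise disjoint because
$\alpha^n\beta(X)\subset\alpha^n(X)\setminus\alpha^{n+1}(X)$.
\end{proof}

\begin{lemma}\label{lem: involutions}
Let $A$ be the union of three pairwise disjoint copies $A_1,A_2,A_3$ of $X$. Then there are involutions
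$s_1,s_2,s_3\in\Gamma$, equal to the identity outside $A$, such that $3-s_1-s_2-s_3$ is invertible in
$C^*_r(\Gamma)$.
\end{lemma}

\begin{proof}
Choose $\gamma_i\in\Sim(X,A_i)$. The sets $A\setminus A_i$ and $\gamma_i(A\setminus A_i)\subset A_i$ are
disjoint, and each is a union of two balls. Let $s_i\in\Gamma$ exchange them by means of $\gamma_i$ and
$\gamma_i^{-1}$ and fix all other points. Then $s_i^2=1$ and $s_i(A_j)\subset A_i$ for $j\ne i$.

Let $w=s_{i_1}\cdots s_{i_m}$ be a non-empty word in which adjacent indices differ. For
$j\notin\{i_1,i_m\}$ we have $w(A_j)\subset A_{i_1}$, so $w\ne 1$. Thus the graph with vertex set $\Gamma$
and edges $\{g,s_ig\}$ is a disjoint union of $3$-regular trees. Its adjacency operator on $l^2(\Gamma)$ is
$s_1+s_2+s_3$.

Choose an end of each tree, and let $f(g)$ be the neighbour of $g$ in the direction of that end. The other
two neighbours of $g$ form the set $f^{-1}(g)$. So the operator $T\xi=\xi\circ f$ on $l^2(\Gamma)$ has norm
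$\sqrt2$, and the adjacency operator equals $T+T^*$. Therefore
\[\|s_1+s_2+s_3\|\le 2\sqrt2<3,\]
and the geometric series provides the inverse.
\end{proof}

\section{Proof of the main theorem}\label{sec: proof}

Let $G$ be a group and $M$ a $\bbZ[G]$-module. The notation $H_\ast(G,M)=0$ refers to all degrees, including
degree zero. Besides the long exact sequence, we use two textbook facts.
\begin{itemize}
\item[i)] For $s\in G$, the pair of maps $g\mapsto sgs^{-1}$, $m\mapsto sm$ induces the identity on
$H_\ast(G,M)$~\cite[III.8]{brown}.
\item[ii)] (Shapiro's lemma) If $S$ is a $G$-set and $G$ acts diagonally on $\bbZ[S]\otimes_\bbZ M$, then
$H_\ast(G,\bbZ[S]\otimes_\bbZ M)\cong\bigoplus_y H_\ast(G_y,M)$. Here $y$ runs through a set of orbit
representatives and $G_y$ is the stabilizer of $y$~\cite[III.5 and III.6]{brown}.
\end{itemize}

\subsection{Two vanishing lemmas}

\begin{lemma}\label{lem: commuting}
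Suppose that for every finitely generated subgroup $L\le G$ there are $s_1,\dots,s_k\in G$ centralizing $L$
such that $\Delta=\sum_i(1-s_i)$ acts bijectively on $M$. Then $H_\ast(G,M)=0$.
\end{lemma}

\begin{proof}
A cycle in the bar complex involves only finitely many elements of $G$. So it suffices to show that the map
$\iota\colon H_\ast(L,M)\to H_\ast(G,M)$ is zero for every finitely generated $L$. Since $s_i$ centralizes
$L$, the map $s_i\colon M\to M$ is $L$-linear, and fact~i) gives $\iota\circ(s_i)_\ast=\iota$. Hence
$\iota\circ\Delta_\ast=0$. As $\Delta$ has an $L$-linear right inverse, $\Delta_\ast$ is surjective on
$H_\ast(L,M)$. Thus $\iota=0$.
\end{proof}

\begin{lemma}\label{lem: conjugates}
Let $\Lambda\le G$ be a subgroup such that
\[H_\ast\bigl(\Lambda\cap g_1\Lambda g_1^{-1}\cap\dots\cap g_k\Lambda g_k^{-1},M\bigr)=0\]
for all $k\ge 0$ and $g_1,\dots,g_k\in G$. Then $H_\ast(G,M)=0$.
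\end{lemma}

\begin{proof}
Put $C_n=\bbZ[(G/\Lambda)^n]\otimes_\bbZ M$. The alternating sum of the maps that delete one entry of a tuple
defines a complex of $\bbZ[G]$-modules
\[\cdots\to C_2\to C_1\to C_0=M\to 0.\]
It is exact, because inserting the coset $\Lambda$ as first entry is a $\bbZ$-linear contracting homotopy.
For $n\ge1$, every orbit in $(G/\Lambda)^n$ contains a tuple $(\Lambda,g_1\Lambda,\dots,g_{n-1}\Lambda)$,
whose stabilizer is one of the groups in the hypothesis. So $H_\ast(G,C_n)=0$ by fact~ii). Let
$K_n\subset C_n$ be the image of $C_{n+1}$, so that $K_0=M$. The exact sequences
$0\to K_n\to C_n\to K_{n-1}\to 0$ yield
\[H_p(G,M)\cong H_{p-1}(G,K_1)\cong\dots\cong H_0(G,K_p),\]
and the last group is a quotient of $H_0(G,C_{p+1})=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: main}}\label{subsec: main}
Let $M$ be $\calN(\Gamma)$, or any other $C^*_r(\Gamma)$-module, and let $x$ be as in
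Lemma~\ref{lem: point}. For a finite set $F\subset X$ consider the subgroup
\[\Lambda_F=\{g\in\Gamma\mid g\text{ is the identity on some neighbourhood of }F\}.\]
We claim that $H_\ast(\Lambda_F,M)=0$ whenever $x\in F$.

Let $L\le\Lambda_F$ be finitely generated. Then there is a neighbourhood $U$ of $x$ on which the generators,
and hence all elements of $L$, are the identity. As $F$ is finite, Lemma~\ref{lem: point} provides three
pairwise disjoint copies of $X$ in $U\setminus F$. Let $A$ be their union and take $s_1,s_2,s_3$ from
Lemma~\ref{lem: involutions}. These elements lie in $\Lambda_F$, because $X\setminus A$ is a neighbourhood
of $F$. They centralize $L$, because they are the identity outside $U$. Finally, $3-s_1-s_2-s_3$ acts
bijectively on $M$. So the claim follows from Lemma~\ref{lem: commuting}.

For $\Lambda=\Lambda_{\{x\}}$ and $g_1,\dots,g_k\in\Gamma$ we have
\[\Lambda\cap g_1\Lambda g_1^{-1}\cap\dots\cap g_k\Lambda g_k^{-1}=\Lambda_{\{x,g_1x,\dots,g_kx\}}.\]
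The claim and Lemma~\ref{lem: conjugates} now give $H_\ast(\Gamma,M)=0$.\qed

\begin{remark}\label{rem: rigid}
The same lines prove the following result of~\cite{fwz}. Let $\Gamma$ be a group of homeomorphisms of a
non-empty Hausdorff space. Suppose that for every non-empty open set $W$ the subgroup $\Gamma_W$ of elements
fixing all points outside $W$ is non-amenable. Then $\Gamma$ is $l^2$-invisible.

Indeed, let $x$ be any point. The space has no isolated points, so for $F$ and $U$ as above there is a
non-empty open set $W\subset U$ whose closure misses $F$. By Kesten's criterion~\cite{kesten-means}, the
non-amenable group $\Gamma_W$ contains elements $s_1,\dots,s_k$ with $\|s_1+\dots+s_k\|<k$ on
$l^2(\Gamma_W)$, and hence on $l^2(\Gamma)$. These replace the three involutions.
\end{remark}

\subsection{Proof of Theorem~\ref{thm: byproduct}}
Let $M=\hom_\bbZ(\bbZ[\Gamma],\bbQ/\bbZ)$, the module of all functions $\varphi\colon\Gamma\to\bbQ/\bbZ$ with
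the action $(g\varphi)(h)=\varphi(g^{-1}h)$. Take $F$, $L$, $U$ and the $s_i$ as in
Subsection~\ref{subsec: main}, and put $t=s_1s_2\in\Lambda_F$. This element centralizes $L$ and has infinite
order by the proof of Lemma~\ref{lem: involutions}. Moreover $\langle t\rangle\cap L=1$, since $t$ is the
identity outside $U$ and $L$ acts trivially on $U$.

Let $R$ be a set of representatives for the right cosets of $\langle t\rangle\times L$ in $\Gamma$. Every
element of $\Gamma$ is uniquely of the form $t^nw$ with $n\in\bbZ$ and $w\in LR$. For $\psi\in M$, the
equation $(1-t)\varphi=\psi$ reads
\[\varphi(t^nw)-\varphi(t^{n-1}w)=\psi(t^nw),\]
so it has exactly one solution $\varphi$ that vanishes on $LR$. Since $LR$ is $L$-invariant,
$\psi\mapsto\varphi$ is an $L$-linear right inverse of $\Delta=1-t$. The proof of
Lemma~\ref{lem: commuting} needs no more than this, so $H_\ast(\Lambda_F,M)=0$. As before,
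Lemma~\ref{lem: conjugates} gives $H_\ast(\Gamma,M)=0$.

Now choose a resolution $P_\ast$ of $\bbZ$ by finitely generated free $\bbZ[\Gamma]$-modules. The chain map
\[P_\ast\otimes_{\bbZ[\Gamma]}M\to
\hom_\bbZ\bigl(\hom_{\bbZ[\Gamma]}(P_\ast,\bbZ[\Gamma]),\bbQ/\bbZ\bigr),\qquad
a\otimes\varphi\mapsto\bigl(u\mapsto\varphi(u(a))\bigr),\]
where $ag=g^{-1}a$ in the tensor product, is an isomorphism because it is one for the free module of rank
one. As $\bbQ/\bbZ$ is injective, we obtain
\[\hom_\bbZ\bigl(H^p(\Gamma,\bbZ[\Gamma]),\bbQ/\bbZ\bigr)\cong H_p(\Gamma,M)=0.\]
Every non-zero abelian group has a non-zero homomorphism to $\bbQ/\bbZ$, so $H^p(\Gamma,\bbZ[\Gamma])=0$
for all $p$.\qed

\begin{thebibliography}{99}

\bibitem{andritsch}
K.~Andritsch, \emph{Bounded cohomology of groups acting on Cantor sets}, arXiv:2210.00459.

\bibitem{bfs}
U.~Bader, A.~Furman and R.~Sauer, \emph{Weak notions of normality and vanishing up to rank in
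$L^2$-cohomology}, Int. Math. Res. Not. IMRN (2014), 3177--3189; arXiv:1206.4793.

\bibitem{brown}
K.~S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem{farley-hughes}
D.~S. Farley and B.~Hughes, \emph{Finiteness properties of some groups of local similarities},
Proc. Edinb. Math. Soc. (2) \textbf{58} (2015), 379--402.

\bibitem{fwz}
F.~Fournier-Facio, X.~Wu and M.~C.~B. Zaremsky, \emph{Abstract twisted Brin--Thompson groups},
arXiv:2603.24687.

\bibitem{hughes}
B.~Hughes, \emph{Local similarities and the Haagerup property} (with an appendix by D.~S. Farley),
Groups Geom. Dyn. \textbf{3} (2009), 299--315.

\bibitem{kappos}
E.~Kappos, \emph{$l^p$-cohomology for groups of type $FP_n$}, arXiv:math/0511002.

\bibitem{kesten-walks}
H.~Kesten, \emph{Symmetric random walks on groups}, Trans. Amer. Math. Soc. \textbf{92} (1959), 336--354.

\bibitem{kesten-means}
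H.~Kesten, \emph{Full Banach mean values on countable groups}, Math. Scand. \textbf{7} (1959), 146--156.

\bibitem{lott}
J.~Lott, \emph{The zero-in-the-spectrum question}, Enseign. Math. (2) \textbf{42} (1996), 341--376.

\bibitem{lueck}
W.~L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory},
Ergebnisse der Mathematik und ihrer Grenzgebiete (3) 44, Springer, 2002.

\bibitem{monod-nariman}
N.~Monod and S.~Nariman, \emph{Bounded and unbounded cohomology of homeomorphism and diffeomorphism groups},
Invent. Math. \textbf{232} (2023), 1439--1475; arXiv:2111.04365.

\bibitem{sauer-thumann}
R.~Sauer and W.~Thumann, \emph{$L^2$-invisibility and a class of local similarity groups},
Compos. Math. \textbf{150} (2014), 1742--1754; arXiv:1304.6843.

\bibitem{thumann}
W.~Thumann, \emph{$L^2$-invisibility of symmetric operad groups},
Algebr. Geom. Topol. \textbf{16} (2016), 2229--2255.

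\end{thebibliography}

\end{document}
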